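\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{problem}{Gelfand's Problem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ejm}[thm]{Example}

\newcommand\bz{{\mathbb Z}}
\newcommand\bc{{\mathbb C}}
\newcommand\br{{\mathbb R}}
\newcommand\bl{{\mathbb L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cW{{\mathcal W}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\fp}{f.p.}

\title[Gelfand's problem for generic real plane curves]
{Gelfand's problem for generic real plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

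\begin{abstract}
In 1954, Gelfand asked for the poles of the distribution $f_+^s$ attached to a
real function $f$. We determine all these poles, with their orders, for a real
plane curve germ which is generic in its equisingularity class. The germ may be
reducible or non-reduced, and it may have non-real branches. For an arbitrary
germ the same answer holds with finitely many exceptions. For irreducible germs
we obtain a closed formula in the characteristic sequence, a real counterpart of
Yano's formula.
\end{abstract}

\maketitle

\section*{Introduction}

The poles of the complex powers of a real analytic function govern the
asymptotic expansions of its oscillatory integrals. A resolution of singularities
gives a list of candidates, but many of them are not poles, and the actual poles
change in equisingular families, already for plane curves. One can hope for an
answer in terms of discrete data only for the \emph{generic} member of such a
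family. This paper gives that answer for all real plane curve singularities.

Let $f\in\br\{x,y\}$ be a non-zero germ with $f(0)=0$. Let $\chi$ be a locally
constant complex function on the complement of $\{f=0\}$ in a small disc. For a
test function $\varphi$ on that disc, put
\[
Z_f(s,\varphi):=\int_{\br^2}\chi\,|f|^s\varphi\,dx\,dy,\qquad \Re(s)>0.
\]
Suitable choices of $\chi$ give $f_+^s$, $f_-^s$, $|f|^s$, or the integral over
one sector. By Bernstein--Gelfand~\cite{BG} and Atiyah~\cite{At}, $Z_f$ extends
meromorphically to $\bc$, with poles at negative rational numbers. Let
$m_f(\alpha)$ be the largest order of the pole at $s=-\alpha$, as $\varphi$
varies. The following question goes back to~\cite{Ge}.

\begin{problem}
Determine the poles of $Z_f$, that is, the function $m_f$, in terms of the
singularity of $f$.
\end{problem}

In two variables, Varchenko~\cite{Va} computed the leading exponent from a Newton
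polygon. Denef and Sargos~\cite{DS} shortened the list of candidates for Newton
non-degenerate functions. For isolated singularities, Barlet and
Mardhy~\cite{BM} and Barlet~\cite{Ba} gave topological criteria for a class
modulo $\bz$ to contain poles. These criteria do not say where the series of
poles begins. Recently Jaudon~\cite{Ja} has studied the poles of the real motivic
and topological zeta functions of curves, which involve only the first candidate
of each divisor.

More is known over $\bc$. Every pole is a root of the Bernstein polynomial, up to
an integral shift~\cite{Be}, and Yano~\cite{Ya} predicted these roots for a
generic branch. His conjecture was proved by Cassou-Nogu\`es~\cite{CN} for one
Puiseux pair. Artal Bartolo, Cassou-Nogu\`es, Luengo and
Melle-Hern\'andez~\cite{ACLM} proved it for two pairs and distinct monodromy
eigenvalues, and Blanco~\cite{Bl2} proved it in general. Blanco also found the
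poles of the complex zeta function of a generic branch~\cite{Bl1}. As far as we
know, the poles of $f_+^s$ had not been determined, even for generic branches.

We attach to the real resolution of $f$ and to $\chi$ a number
$o(\alpha)\in\{0,1,2\}$, computed by finite linear algebra.
Theorem~\ref{thm:main} states that $m_f\le o$ for every germ, with equality for
all but finitely many $\alpha$, and that $m_f=o$ for generic $f$. For a special
germ the finitely many exceptions depend on analytic moduli
(Example~\ref{ex:special}), and we do not list them.

For a branch the result reads as follows. Let $(n,\beta_1,\dots,\beta_g)$ be the
characteristic sequence and $n,\bar\beta_1,\dots,\bar\beta_g$ the minimal
generators of the semigroup. Put $e_0:=n$ and $e_l:=\gcd(e_{l-1},\beta_l)$, and
define
\begin{equation}\label{eq:Pi}
\begin{gathered}
R_l:=\frac{e_{l-1}\bar\beta_l}{e_l},\qquad r_l:=\frac{\beta_l+n}{e_l},\\
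\Pi_l:=\left\{\alpha=\frac{r_l+k}{R_l}\ \middle|\
\begin{array}{l}
k\in\bz_{\ge0},\quad e_{l-1}\alpha\notin\bz,\quad\bar\beta_l\alpha\notin\bz,\\
k\text{ is even if }R_l\text{ is even}
\end{array}\right\}.
\end{gathered}
\end{equation}
If $f$ is generic with initial form $y^n$, the non-integral poles of $f_+^s$ are
exactly the opposites of the elements of $\Pi_1\cup\dots\cup\Pi_g$
(Theorem~\ref{thm:branch}). If the parity condition is dropped, the numbers with
$k<R_l$ form Yano's list.

As in \cite{CN,ACLM,Bl1}, we show that a residue is generically non-zero by
differentiating it along a deformation. Those papers perturb an explicit
equation. Here we deform the resolution instead, by regluing it near finitely
many \emph{non-real} points, so that the domain of integration does not move. The
derivative of the integral is then the same integral for a test function with
poles off the real locus. There are enough such functions to reduce every
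residue to a leading term on the exceptional curve.

Section~\ref{sec:int} computes the polar coefficients on the resolution, and
Section~\ref{sec:cand} defines $o(\alpha)$. In Section~\ref{sec:res} we prove that
$o(\alpha)$ is the order of the pole for test functions with poles. In
Section~\ref{sec:def} we obtain these functions from deformations. The main
theorems are proved in Section~\ref{sec:main}. Two technical proofs are left to
the Appendix.

\numberwithin{equation}{section}

\section{Integrals on the resolution}\label{sec:int}

\subsection{Local systems and real components}

Let $\pi:Y\to(\bc^2,0)$ be the minimal embedded resolution of $f$. If $f$ already
has normal crossings, let $\pi$ be the blow-up of the origin. Write
$E:=\pi^{-1}(0)$, $F:=f\circ\pi$, $\Omega:=\pi^*(dx\wedge dy)$, and
$D:=\{F=0\}=\bigcup D_i$. Let $N_i$ and $\nu_i-1$ be the orders of $F$ and
$\Omega$ along $D_i$. A component $D_i$ is either \emph{exceptional} or
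\emph{strict}, i.e.\ the strict transform of a complex branch. A \emph{node} is a
singular point of $D$, and $D_i^\circ$ is $D_i$ without its nodes.

Complex conjugation lifts to $Y$, and its fixed locus $M$ is a real surface. Call
$D_i$ \emph{real} if it is stable under conjugation. Only real components meet
$M$. For a real $D_i$ we fix an orientation of $D_i(\br):=D_i\cap M$. If $D_i$ is
also exceptional, this circle cuts it into two closed hemispheres $H_i^\pm$, and
it is the oriented boundary of $H_i^+$.

Fix a rational number $\alpha>0$ and set
\[
\omega:=F^{-\alpha}\Omega,\qquad \varepsilon_i:=\nu_i-\alpha N_i,\qquad
I:=\{i\mid\varepsilon_i\in\bz_{\le0}\}.
\]
The constant multiples of the determinations of $\omega$ form a local system
$\bl$ of rank one on $Y\setminus D$. If $\varepsilon_i\in\bz$, it extends across
$D_i^\circ$, and $\bl_i$ denotes its restriction to $D_i^\circ$. A node
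$p=D_i\cap D_j$ is \emph{integral} if $\varepsilon_i,\varepsilon_j\in\bz$. In that
case $\bl$ extends across $p$, with stalk $\bl_p$. The node is \emph{resonant} if
$i,j\in I$.

Let $D_i$ be real, with $\varepsilon_i\in\bz$. Near a point of $D_i^\circ(\br)$
take real coordinates $(u,v)$ with $D_i=\{u=0\}$ and $v$ increasing along
$D_i(\br)$. Orient both sides $\pm u>0$ by $\frac{du}u\wedge dv$. On each side the
density $\chi|\omega|$ is then given by a section $\omega_\pm$ of $\bl$. We put
\[
\sigma_i:=\omega_++\omega_-.
\]
This is a section of $\bl_i$ over $D_i^\circ(\br)$. Explicitly, let $\omega^0$ be
the section which gives $|\omega|$ for $u>0$, and let $\chi_\pm$ be the values of
$\chi$ on the two sides. Then
\begin{equation}\label{eq:sigma}
\sigma_i=\bigl(\chi_++(-1)^{\varepsilon_i}\chi_-\bigr)\omega^0.
\end{equation}

At a real integral node $p=D_i\cap D_j$, let $\delta_{i,p}\in\bl_p$ be the
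\emph{jump} of $\sigma_i$, its value after $p$ minus its value before $p$. Take
$D_j=\{v=0\}$ and orient the four quadrants by $\frac{du}u\wedge\frac{dv}v$. Then
$\delta_{i,p}$ is the sum of the four sections which give $\chi|\omega|$ on the
quadrants. In particular $\delta_{j,p}=-\delta_{i,p}$.

\subsection{Polar coefficients}

Let $h$ be a smooth function near $E\cap M$ in $M$. Let $\rho$ be a cut-off
function with small support, equal to $1$ near $E\cap M$. Write
\[
\mathcal Z(s,h):=\int_M\chi\,|F|^s h\rho\,|\Omega|
=\frac{C_2(h)}{(s+\alpha)^2}+\frac{C_1(h)}{s+\alpha}+\text{holomorphic}.
\]

Let $\cJ:=\cO_Y\bigl(\sum_{i\in I}\varepsilon_iD_i\bigr)\subset\cO_Y$. If $h$ is a
section of $\cJ$, then $h\omega$ has at most a logarithmic pole along $D_i$ for
$i\in I$. Normalize the Poincar\'e residue by
$\res_{D_i}(\frac{du}{u}\wedge\eta)=\eta|_{D_i}$. Then
\[
\theta_i(h):\tau\longmapsto\res_{D_i}(h\tau)
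\]
is a $1$-form on $D_i^\circ$ with values in $\bl_i^\vee$. At a resonant node
$p=D_i\cap D_j$ it has at most a simple pole. Its residue there is denoted by
$\lambda_{i,p}(h)\in\bl_p^\vee$, and $\lambda_{j,p}(h)=-\lambda_{i,p}(h)$.

\begin{prop}\label{prop:polar}
The coefficients $C_1,C_2$ have the following properties.
\begin{enumerate}
\item $C_2(h)$ depends only on finite jets of $h$ at the real resonant nodes. It
vanishes for all $h$ if the jumps at these nodes vanish.
\item If $h$ is a section of $\cJ$ near $E\cap M$, then
\[
C_2(h)=\sum_{p=D_i\cap D_j}
\frac{\langle\lambda_{i,p}(h),\delta_{i,p}\rangle}{N_iN_j},
\]
where $p$ runs over the real resonant nodes.
\item Assume in addition that at each such node one of $\delta_{i,p}$,
$\theta_i(h)$, $\theta_j(h)$ is zero. Then
\[
C_1(h)=\sum_{i\in I,\ D_i\text{ real}}\frac1{N_i}\,
\fp\int_{D_i(\br)}\rho\,\langle\theta_i(h),\sigma_i\rangle.
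\]
Here $\fp$ is the principal value at the resonant nodes and Hadamard's finite part
at the other nodes.
\item The distribution $\chi|F|^s|\Omega|$ has at most a simple pole at $-\alpha$
near a point of $D_i^\circ(\br)$. It has one if and only if $i\in I$ and
$\sigma_i\ne0$ at that point.
\end{enumerate}
\end{prop}

The proof is in Appendix~\ref{sec:app}.

Let $\Theta$ be the sheaf of holomorphic vector fields on $Y$ tangent to $D$.
Define $\dv_\omega\xi$ by $d(\iota_\xi\omega)=(\dv_\omega\xi)\,\omega$. For a
section $\xi$ of $\Theta$ near $E\cap M$, integration by parts for $\Re(s)\gg0$
gives
\begin{equation}\label{eq:parts}
\mathcal Z(s,\dv_\omega\xi)+(s+\alpha)\,\mathcal Z\Bigl(s,\frac{\xi F}{F}\Bigr)
=-\int_M\chi\,|F|^s\,\xi(\rho)\,|\Omega|.
\end{equation}

\section{Candidate poles and their orders}\label{sec:cand}

\begin{dfn}
Let $D_i$ be a real component with $i\in I$. If it is strict, it is
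\emph{inactive} when $\sigma_i=0$. If it is exceptional, it is \emph{inactive}
when there are sections $\tau_i^\pm$ of $\bl_i$ over $H_i^\pm\cap D_i^\circ$,
possibly zero, with
\[
\sigma_i=\tau_i^++\tau_i^-\quad\text{on }D_i^\circ(\br).
\]
Otherwise $D_i$ is \emph{active}. Non-real components, and those with
$i\notin I$, are never called active.
\end{dfn}

\begin{dfn}
A \emph{flow} is a family $\lambda$ of elements
$\lambda_{i,p}=-\lambda_{j,p}\in\bl_p^\vee$, indexed by the resonant nodes
$p=D_i\cap D_j$, real or not, with the following property. For every exceptional
$D_i$ with $i\in I$, and every global section $\tau$ of $\bl_i$,
\begin{equation}\label{eq:flow}
\sum_{p\in D_i}\langle\lambda_{i,p},\tau\rangle=0.
\end{equation}
\end{dfn}

On the space of flows consider the linear form
\[
\ell_2(\lambda):=\sum_{p=D_i\cap D_j\text{ real}}
\frac{\langle\lambda_{i,p},\delta_{i,p}\rangle}{N_iN_j}.
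\]
When no component is active, consider also
\[
\ell_1(\lambda):=\sum_i\frac{\pi\ii}{N_i}\Bigl(
\sum_{p\in H_i^+}w_p\langle\lambda_{i,p},\tau_i^+\rangle-
\sum_{p\in H_i^-}w_p\langle\lambda_{i,p},\tau_i^-\rangle\Bigr).
\]
Here $i\in I$ runs over the real exceptional components, $w_p=1$ for real $p$, and
$w_p=2$ otherwise. All sums over $p$ are over resonant nodes. By
\eqref{eq:flow}, $\ell_1$ does not depend on the choice of the $\tau_i^\pm$.

\begin{dfn}
The \emph{expected order} at $-\alpha$ is
\[
o(\alpha):=\begin{cases}
2&\text{if }\ell_2\ne0,\\
0&\text{if no component is active and }\ell_1=0,\\
1&\text{otherwise.}
\end{cases}
\]
\end{dfn}

The sections $\tau_i^\pm$ have no jump at an integral node, and every node lies on
an exceptional component. So if no component is active, all jumps at resonant
nodes vanish. In particular the first two cases exclude each other.

\begin{remark}\label{rem:top}
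A \emph{real equisingular deformation} of $f$ is a real analytic family $f_t$,
with $f_0=f$, for which $\pi$ extends to a simultaneous embedded resolution
compatible with conjugation. The sectors, and hence $\chi$, extend to such a
family. The function $o$ is the same for all its members. Indeed, continuing
$\omega^0$ by a half-turn around $D_j$ gives $\pm e^{\pm\pi\ii\varepsilon_j}$
times the section $\omega^0$ on the other side. So the above conditions involve
only the numbers $(N_i,\nu_i)$, the topology of $(Y,D)$ with its involution, and
the values of $\chi$.
\end{remark}

\begin{ejm}
Take $\chi=1$ and $\alpha=1$. For $f=xy$ and for $f=x^2+y^2$ there is one
exceptional component, with trivial local system and two resonant nodes. The flows
form a line. For $xy$ the nodes are real with opposite non-zero jumps, so
$o(1)=2$. For $x^2+y^2$ they are conjugate and no component is active, but
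$\ell_1\neq0$, so $o(1)=1$.
\end{ejm}

By Proposition~\ref{prop:polar}(4), $C_2$ does not depend on $\rho$. The same is
true of $C_1$ if no strict component is active. From \eqref{eq:parts} we get
\begin{equation}\label{eq:stokes}
C_2(\dv_\omega\xi)=0,\qquad C_1(\dv_\omega\xi)=-C_2(\xi F/F),
\end{equation}
where the second equality assumes that no strict component is active.

\section{Residues of integrals for admissible functions}\label{sec:res}

\subsection{Admissible functions}

Choose a finite union $\Gamma\subset Y$ of disjoint smooth discs, transversal to
$E$ at non-real smooth points of $D$. We require that $\Gamma$ is stable under
conjugation and meets every exceptional component. Near $E$ it is disjoint from
$M$. From now on, \emph{global} sections are germs along $E$.

The divisor $\Gamma$ is $\pi$-ample. By the relative Serre vanishing theorem,
$H^1(E,\mathcal F(*\Gamma))=0$ for every coherent sheaf $\mathcal F$. Therefore:
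\begin{equation}\label{eq:lift}
\parbox{0.82\textwidth}{a surjection of coherent sheaves induces a surjection on
global sections with poles on $\Gamma$.}
\end{equation}

\begin{dfn}
A global section $h$ of $\cO_Y(*\Gamma)$ is \emph{admissible} if, for all $i\in I$
and $q\in\Gamma\cap D_i$, the integral of $h\omega$ over a small torus around
$D_i\cup\Gamma$ at $q$ is zero. Let $\cW_\alpha$ be the space of admissible
functions, and $\cW_\alpha^0$ the subspace of those which are sections of
$\cJ(*\Gamma)$.
\end{dfn}

The space $\cW_\alpha$ contains $\pi^*\bc\{x,y\}$. It is stable under conjugation,
so it is spanned by its real elements. It also contains $\dv_\omega\xi$ for every
global section $\xi$ of $\Theta(*\Gamma)$, since $(\dv_\omega\xi)\,\omega$ is
exact. The next lemma is the usual reduction of pole orders for a logarithmic
connection, cf.~\cite{De,EV}.

\begin{lema}\label{lem:reduce}
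Every $h\in\cW_\alpha$ can be written as $h^0+\dv_\omega\xi$, with
$h^0\in\cW_\alpha^0$ and $\xi$ a global section of $\Theta(*\Gamma)$.
\end{lema}

\begin{proof}
Suppose that $h$ is a section of $\mathcal K(*\Gamma)$, where
$\mathcal K=\cO_Y(-\sum_{j\in I}k_jD_j)$ and $0\le k_j\le-\varepsilon_j$. Suppose
also that $k_i<-\varepsilon_i$ for some $i$. If $u$ is a local equation of $D_i$,
the field $u\partial_u$ defines a section of $\Theta|_{D_i}$ which is independent
of the coordinates. By \eqref{eq:lift}, the section $h\,u\partial_u$ of
$(\mathcal K\otimes\Theta)(*\Gamma)|_{D_i}$ lifts to a global section $\xi$ of
$(\mathcal K\otimes\Theta)(*\Gamma)$. Sections of $\Theta$ preserve the ideals
$\mathcal K$ and $\mathcal K(-D_i)$. Hence
\[
\dv_\omega\xi\equiv(k_i+\varepsilon_i)\,h\pmod{\mathcal K(-D_i)(*\Gamma)}.
\]
Subtracting $(k_i+\varepsilon_i)^{-1}\dv_\omega\xi$ from $h$ raises $k_i$ by one.
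We conclude by induction.
\end{proof}

Let $i\in I$. Call an $\bl_i^\vee$-valued meromorphic $1$-form on $D_i^\circ$
\emph{allowed} if the following holds. Its poles lie on $\Gamma$ and have zero
residue. Near a node $D_i\cap D_j=\{v=0\}$ it is a holomorphic multiple of $dv/v$
if $j\in I$, and of $v^{\varepsilon_j-1}dv$ otherwise.

\begin{lema}\label{lem:forms}
The families $(\theta_i(h))_{i\in I}$, with $h\in\cW_\alpha^0$, are exactly the
families of allowed forms with opposite residues at each resonant node.
\end{lema}

\begin{proof}
Let $D_I=\bigcup_{i\in I}D_i$. A section of $\cJ|_{D_I}$ is a family of sections on
the components which agree at the nodes of $D_I$. The Poincar\'e residue thus
identifies the sections of $\cJ(*\Gamma)|_{D_I}$ with the families in the
statement, without the condition on the residues at $\Gamma$. Every such section
lifts to a global $h$, by \eqref{eq:lift}. The torus integral of $h\omega$ at
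$q\in\Gamma\cap D_i$ is a non-zero constant times the residue of $\theta_i(h)$ at
$q$.
\end{proof}

\begin{lema}\label{lem:curve}
Let $D_i$ be exceptional, with $i\in I$.
\begin{enumerate}
\item A family $(\lambda_{i,p})_{p\in D_i}$ is the family of residues of an allowed
form at the resonant nodes if and only if it satisfies \eqref{eq:flow}.
\item If $D_i$ is active, there is an allowed form $\theta$, vanishing to high
order at all nodes, with $\int_{D_i(\br)}\langle\theta,\sigma_i\rangle\ne0$.
\end{enumerate}
\end{lema}

This lemma is also proved in Appendix~\ref{sec:app}.

\subsection{Orders of the poles}

\begin{prop}\label{prop:order}
The form $C_2$ is non-zero on $\cW_\alpha$ if and only if $o(\alpha)=2$. If
$o(\alpha)\le1$ and no strict component is active, then $C_1$ is non-zero on
$\cW_\alpha$ if and only if $o(\alpha)=1$.
\end{prop}

\begin{proof}
A strict component is a germ at its node, so any residue can be prescribed there.
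By Lemmas~\ref{lem:forms} and~\ref{lem:curve}(1), the map
$h\mapsto\lambda(h):=(\lambda_{i,p}(h))$ sends $\cW_\alpha^0$ onto the space of
flows. By Lemma~\ref{lem:reduce} and \eqref{eq:stokes}, $C_2$ has the same image
on $\cW_\alpha$ as on $\cW_\alpha^0$. On the latter space
$C_2(h)=\ell_2(\lambda(h))$, by Proposition~\ref{prop:polar}(2). This proves the
first statement.

For the second one, assume first that an exceptional component $D_i$ is active.
Take $\theta$ from Lemma~\ref{lem:curve}(2). By Lemma~\ref{lem:forms} there is
$h\in\cW_\alpha^0$ with $\theta_i(h)=\theta$ and $\theta_j(h)=0$ for $j\neq i$.
Proposition~\ref{prop:polar}(3) gives $C_1(h)\neq0$.

Assume now that no component is active. The jumps at the resonant nodes vanish,
so $C_2$ vanishes on all smooth functions. By Lemma~\ref{lem:reduce} and
\eqref{eq:stokes}, it is enough to compute $C_1(h)$ for $h\in\cW_\alpha^0$, and
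Proposition~\ref{prop:polar}(3) applies.

Apply the residue theorem to $\langle\theta_i(h),\tau_i^\pm\rangle$ on $H_i^\pm$,
with small half-discs removed around the real nodes. If $\tau_i^\pm\ne0$, all
interior nodes are integral, and only the resonant ones are poles. The points of
$\Gamma$ have zero residue. A half-circle around a resonant node contributes half
a residue. At any other node, the expansion of the integral over the half-circle
in powers of its radius has no constant term. Therefore
\[
\fp\int_{D_i(\br)}\langle\theta_i(h),\tau_i^\pm\rangle
=\pm\pi\ii\sum_{p\in H_i^\pm}w_p\langle\lambda_{i,p}(h),\tau_i^\pm\rangle.
\]
It follows that $C_1(h)=\ell_1(\lambda(h))$.
\end{proof}

\section{Relation of admissible functions with deformations}\label{sec:def}

At a point $q\in\Gamma\cap D_i$ there are coordinates $(u,v)$ such that
\[
F=u^{N_i},\qquad\Omega=u^{\nu_i-1}du\wedge dv,\qquad\Gamma=\{v=0\}.
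\]
To find them, choose $u$ first, and then absorb the unit of $\Omega$ by
integrating it from $\Gamma$. We use conjugate coordinates at conjugate points.
Let $\Xi$ be the real vector space of conjugation-invariant families
$\xi=(\xi_q)_{q\in\Gamma\cap E}$, where $\xi_q$ is a germ at $q$ of a section of
$\Theta(*\Gamma)$. This space does not depend on $\alpha$.

\begin{lema}\label{lem:field}
For every real $h\in\cW_\alpha$ there is $\xi\in\Xi$ such that each
$h-\dv_\omega\xi_q$ is holomorphic at $q$. It can be chosen so that the torus
integral of $(\xi_qF/F)\,\omega$ vanishes whenever $q\in D_i$ with $i\in I$.
\end{lema}

\begin{proof}
Near $q\in D_i$ we have $\omega=u^{\varepsilon_i-1}du\wedge dv$. Let
$\sum_{m\ge1}c_m(u)v^{-m}$ be the principal part of $h$. If $i\in I$,
admissibility says that $c_1$ has no term in $u^{-\varepsilon_i}$. So in all cases
the equation $u\gamma'+\varepsilon_i\gamma=c_1$ has a holomorphic solution
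$\gamma(u)$ with no such term, and this solution is unique. Take
\[
\xi_q=\frac{\gamma(u)}{v}\,u\partial_u+
\sum_{m\ge2}\frac{c_m(u)}{1-m}\,v^{1-m}\partial_v.
\]
Then $\dv_\omega\xi_q$ is the principal part of $h$, and
$\xi_qF/F=N_i\gamma(u)/v$.
\end{proof}

The next construction is the Kodaira--Spencer regluing of the pair $(Y,D)$. For
equisingular deformations in terms of the resolution, see Wahl~\cite{Wh}. We use
the following theorem of Nakano and Fujiki~\cite{FN}. Let a smooth divisor in a
complex manifold be a $\mathbb P^1$-bundle, with normal bundle of degree $-1$ on
the fibres. Then it is the exceptional divisor of the blow-up of a complex
manifold along a smooth centre of codimension two.

\begin{prop}\label{prop:deform}
For every $\xi\in\Xi$ there are a real equisingular deformation $f_t$,
$t\in(\br,0)$, and test functions $\varphi_t$ such that
\begin{equation}\label{eq:deform}
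Z_{f_t}(s,\varphi_t)=\mathcal Z\bigl(s,e^{sa_t+b_t}\bigr).
\end{equation}
Here $a_t,b_t$ are real analytic near $(E\cap M)\times\{0\}$ and vanish for
$t=0$. Their derivatives $\dot a,\dot b$ at $t=0$ are global sections of
$\cO_Y(*\Gamma)$. At each $q$ they have the same principal parts as $\xi_qF/F$ and
$\dv_\Omega\xi_q$, respectively.
\end{prop}

\begin{proof}
Fix a small $r>0$. Cover a neighbourhood of $E$ by the sets $U_q=\{|v|<2r\}$
around the points $q$, and by the complement $U$ of the sets $\{|v|\le r\}$. The
$U_q$ are pairwise disjoint and do not meet $M$. Let $T=(\bc,0)$. Glue
$U\times T$ to $U_q\times T$ by $(z,t)\mapsto(\exp(t\xi_q)z,t)$. After shrinking
around $E\times\{0\}$, we obtain a smooth family $\mathcal Y\to T$ with special
fibre $Y$. It has a conjugation, and its real locus is $M\times\br$, inside
$U\times T$.

The fields $\xi_q$ are tangent to $D$. So the $D_i$ extend to divisors
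$\mathcal D_i$ with relative normal crossings. The exceptional ones are
$\mathbb P^1$-bundles over $T$ with unchanged self-intersections. We contract them
by the theorem just quoted, in the order opposite to that of the blow-ups. This
gives a smooth family of surface germs with a section, and the conjugation
descends to it. Extend $x,y$ to real coordinates on this family which vanish on
the section. We obtain maps $\pi_t:Y_t\to(\bc^2,0)$ with $\pi_0=\pi$. The image of
$\sum N_i\mathcal D_i$ has a real equation $f_t$ with $f_0=f$, and $\pi_t$ is a
simultaneous resolution of $f_t$.

The numbers $(N_i,\nu_i)$ do not change. So on $U\times T$ we can write
\[
f_t\circ\pi_t=e^{a_t}F,\qquad\pi_t^*(dx\wedge dy)=e^{b_t}\Omega,\qquad a_0=b_0=0.
\]
The same holds on $U_q\times T$, with holomorphic functions $a_t^q,b_t^q$.
Differentiating the gluing relation gives
\[
\dot a=\dot a^q+\xi_qF/F,\qquad\dot b=\dot b^q+\dv_\Omega\xi_q.
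\]
These formulas extend $\dot a,\dot b$ meromorphically, with the stated principal
parts. Finally, $\rho$ equals $1$ near $E\cap M$, so $\rho=\varphi_t\circ\pi_t$ on
$M$ for a test function $\varphi_t$. The change of variables $\pi_t$ gives
\eqref{eq:deform}.
\end{proof}

\section{Gelfand's problem for generic real curves}\label{sec:main}

\subsection{Arbitrary germs}

\begin{thm}\label{thm:main}
Let $f\in\br\{x,y\}$ be a non-zero germ with $f(0)=0$, and let $\chi$ be locally
constant off $\{f=0\}$.
\begin{enumerate}
\item We have $m_f(\alpha)\le o(\alpha)$ for all $\alpha$, with equality for all
but finitely many $\alpha$.
\item If $m_f=o$, then $m_{f_t}=o$ for all small $t$, in every real equisingular
deformation of $f$.
\item There is a one-parameter real equisingular deformation of $f$ such that
$m_{f_t}=o$ for all small $t\neq0$.
\end{enumerate}
Thus the condition $m_f=o$ is open and dense in every real equisingularity class.
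\end{thm}

\begin{proof}
If a strict component is active, then $m_f(\alpha)\ge1$ by
Proposition~\ref{prop:polar}(4), and $o(\alpha)\ge1$ by definition. The identity
$Z_f(s,f^2\varphi)=Z_f(s+2,\varphi)$ gives
\begin{equation}\label{eq:shift}
m_f(\alpha+2)\ge m_f(\alpha).
\end{equation}
Both $m_f$ and $o$ are supported on finitely many classes modulo $2\bz$.

\emph{The inequality in} (1). The coefficient of $(s+\alpha)^{-2}$ in $Z_f$ is a
distribution supported at the origin. So is the coefficient of $(s+\alpha)^{-1}$,
if no strict component is active. Such a distribution is determined by its values
on polynomials, and polynomials are admissible. Proposition~\ref{prop:order} now
gives $m_f\le o$.

\emph{The equality in} (1). Fix a class modulo $2\bz$ on which the maximum $d$ of
$o$ is positive, and take $\alpha$ in this class with $o(\alpha)=d$. By
\eqref{eq:shift}, it is enough to find $\alpha'$ in the class with
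$m_f(\alpha')\ge d$. If $d=1$, we may assume that no strict component is active.
By \eqref{eq:sigma} this assumption depends only on the class, because
$\varepsilon_i<1$ for a strict component.

Choose a real $h\in\cW_\alpha$ with $C_d(h)\neq0$, and take $(\xi_q)$ from
Lemma~\ref{lem:field}. The module $H^1(E,\Theta)$ has finite length, so a power of
$f$ kills it. Hence, for large $m$, there is a global section $\xi$ of
$\Theta(*\Gamma)$ with the same principal parts as the $F^{2m}\xi_q$. Put
$\alpha'=\alpha+2m$ and $\omega'=F^{-2m}\omega$. Then
\[
F^{2m}h-\dv_{\omega'}\xi=\psi\circ\pi\quad\text{with }\psi\in\bc\{x,y\},
\qquad\xi F/F\in\cW_{\alpha'}.
\]
Now apply \eqref{eq:stokes} at $\alpha'$. If $d=1$, then $o(\alpha')\le1$, so the
term $C_2(\xi F/F)$ vanishes by Proposition~\ref{prop:order}. In both cases the
coefficient of $(s+\alpha')^{-d}$ in $\mathcal Z(s,\psi\circ\pi)$ equals that in
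$\mathcal Z(s,F^{2m}h)$, which is $C_d(h)\ne0$.

\emph{Proof of} (2). For each class modulo $2\bz$ and each $d\in\{1,2\}$, take the
least $\alpha$ in the class with $o(\alpha)=d$, if there is one. These numbers
form a finite set $A$. By (1), \eqref{eq:shift} and Remark~\ref{rem:top}, we have
$m_{f_t}=o$ as soon as this equality holds on $A$. In the charts of a simultaneous
resolution, the polar coefficients of $Z_{f_t}(s,\varphi)$ are fixed distributions
applied to functions which are smooth in $t$. So they are continuous in $t$, and
(2) follows.

\emph{Proof of} (3). By the same continuity, we need only treat those
$\alpha\in A$ with $m_f(\alpha)<d:=o(\alpha)$. If $d=1$, no strict component is
active for such an $\alpha$. For $\xi\in\Xi$, let $L_\alpha(\xi)$ be the
derivative at $t=0$ of the coefficient of $(s+\alpha)^{-d}$ in \eqref{eq:deform}.
Since $s\dot a+\dot b=(\dot b-\alpha\dot a)+(s+\alpha)\dot a$, we have
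\[
L_\alpha(\xi)=C_d(\dot b-\alpha\dot a)+C_{d+1}(\dot a),\qquad C_3:=0.
\]
The principal parts of $\dot a$ and $\dot b$ depend linearly on $\xi$. They
determine these functions up to $\pi^*\bc\{x,y\}$. On that space $C_d$ and
$C_{d+1}$ vanish, because $m_f(\alpha)<d$. So $L_\alpha$ is a real linear map on
$\Xi$.

We claim that $L_\alpha\neq0$. By Proposition~\ref{prop:order} there is a real
$h\in\cW_\alpha$ with $C_d(h)\ne0$. Take $\xi$ from Lemma~\ref{lem:field}. Since
$\dv_\omega\xi_q=\dv_\Omega\xi_q-\alpha\,\xi_qF/F$, we get
\[
\dot b-\alpha\dot a-h\in\pi^*\bc\{x,y\},\qquad\dot a\in\cW_\alpha.
\]
If $d=1$, then $C_2(\dot a)=0$ by Proposition~\ref{prop:order}. So for both values
of $d$ we have $L_\alpha(\xi)=C_d(h)\neq0$.

Choose $\xi$ outside the kernels of the finitely many maps $L_\alpha$. For the
corresponding deformation, all the coefficients in question are non-zero for small
$t\ne0$.
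\end{proof}

\subsection{Irreducible germs}

We keep the notation of \eqref{eq:Pi}. After a linear change of coordinates and a
change of sign, a real branch has initial form $y^n$.

\begin{thm}\label{thm:branch}
Let $f\in\br\{x,y\}$ be irreducible over $\bc$, with initial form $y^n$ and
characteristic sequence $(n,\beta_1,\dots,\beta_g)$, $g\geq1$. The poles of
$f_+^s$ and of $f_-^s$ are simple. Their opposites are contained in
\[
\bz_{>0}\cup\bigcup_{l=1}^g\Pi_l\qquad\text{and}\qquad
\bz_{>0}\cup\bigcup_{l\ge1,\ e_l\text{ odd}}\Pi_l,
\]
respectively. All but finitely many of these numbers occur, and all of them occur
if $f$ is generic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, we must compute $o$ when $\chi$ is the characteristic
function of $\{\pm f>0\}$. All components are real. We use the following standard
facts on the resolution tree of a branch, see \cite[Chapter~8]{Wl}.
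\begin{itemize}
\item Exactly $g$ components $E_1,\dots,E_g$ have three nodes, and the others have
at most two. The data $(N,\nu)$ of $E_l$ are $(R_l,r_l)$.
\item The greatest common divisors of $R_l$ with the multiplicities of the three
neighbours of $E_l$ are $e_{l-1}$, $\bar\beta_l$ and $e_l$. The last one
corresponds to the direction of the strict component.
\item Call the side of a node $p$ which does not contain the strict component its
\emph{inner side}. The greatest common divisor of the two multiplicities at $p$
divides all multiplicities on the inner side.
\end{itemize}

Let $p$ be an integral node. By the third fact, all nodes on its inner side are
integral, so all $\bl_i$ on that side are trivial. On each of these components the
jumps of $\sigma_i$ add up to zero, and every flow satisfies \eqref{eq:flow}.
Induction from the ends of the tree shows that the jump at $p$ vanishes. It also
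shows that every flow vanishes at $p$, if $p$ is resonant. So the only flow is
zero. Hence $o(\alpha)\le1$, with equality exactly when some component is active.
If $\alpha\in\bz$, the strict component is active by \eqref{eq:sigma}.

Let $\alpha\notin\bz$ and $i\in I$, so that $D_i$ is exceptional. The local
monodromies of $\bl_i$ have product one, so $D_i$ has zero, two or three
non-integral nodes. If it has none, $\sigma_i$ has no jumps and extends to a global
section. If it has two, $\sigma_i$ is given by its values on two intervals. Since
the monodromy is non-trivial, the sections over $H_i^+$ and $H_i^-$ span all such
pairs of values. In both cases $D_i$ is inactive.

There remains the case $D_i=E_l$, with $\alpha=(r_l+k)/R_l$, $k\in\bz_{\ge0}$, and
$e_{l-1}\alpha,\bar\beta_l\alpha\notin\bz$. Here $\varepsilon_i=-k$. Choose
$a,b,c$ congruent modulo $\bz$ to the numbers $\varepsilon_j$ of the three
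neighbours, with $a+b+c=1$. Their denominators are those of $e_{l-1}\alpha$,
$\bar\beta_l\alpha$ and $e_l\alpha$. The integers $e_{l-1}/e_l$ and
$\bar\beta_l/e_l$ are coprime, and $R_l\alpha\in\bz$. So the three denominators
are $d_1,d_2,d_1d_2$, with $d_1,d_2>1$ coprime. In particular they are distinct.

Place the nodes at $0,1,\infty$, with exponents $a,b,c$. On the intervals $(0,1)$,
$(-\infty,0)$, $(1,\infty)$ use the sections $\pm\omega^0$ as bases. For a
suitable choice of signs, the sections over the two hemispheres are the multiples
of $(1,-e^{\pm\pi\ii a},-e^{\mp\pi\ii b})$. These two vectors span the plane
\begin{equation}\label{eq:sines}
x_1\sin\pi c+x_2\sin\pi b+x_3\sin\pi a=0.
\end{equation}
Up to a non-zero factor, the left side is the combination of beta values
$x_1B(a,b)+x_2B(a,c)+x_3B(b,c)$; compare the residues in \cite{ACLM}. So $E_l$ is
active exactly when the coordinates of $\sigma_i$ violate \eqref{eq:sines}.

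By \eqref{eq:sigma}, the non-zero coordinates of $\sigma_i$ all have the same
absolute value and are real. If there is just one, \eqref{eq:sines} fails. If there
are two, it would make two of $a,b,c$ congruent up to sign modulo $\bz$, which is
impossible. If there are three, it fails by the identities
\begin{align*}
\sin\pi a+\sin\pi b+\sin\pi c&=4\cos\tfrac{\pi a}2\cos\tfrac{\pi b}2\cos\tfrac{\pi c}2,\\
\sin\pi a+\sin\pi b-\sin\pi c&=4\sin\tfrac{\pi a}2\sin\tfrac{\pi b}2\cos\tfrac{\pi c}2
\end{align*}
and their permutations. Thus $E_l$ is active if and only if $\sigma_i\ne0$.

If $R_l$ is odd, $F$ changes sign across $E_l$, and $\sigma_i\neq0$. Let $R_l$ be
even. Then $\chi_+=\chi_-$, so $\sigma_i\ne0$ exactly when $k$ is even and
$\pm F>0$ next to some interval of $E_l(\br)$. If $e_l$ is odd, a neighbour of
$E_l$ has odd multiplicity, and both signs occur. If $e_l$ is even, consider the
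node of $E_l$ in the direction of the strict component. Both multiplicities at
this node, and all those on its inner side, are even. So $F$ does not change sign
near the real part of that side. This side contains the first exceptional divisor,
along which the sign is that of $y^n$, with $n$ even. Only the positive sign
occurs.
\end{proof}

\begin{ejm}\label{ex:special}
For the characteristic sequence $(3,4)$ we get
$\Pi_1=\{\frac7{12},\frac{11}{12},\frac{13}{12},\frac{17}{12}\}+\bz_{\ge0}$. The
roots $-\frac56$ and $-\frac76$ of the Bernstein polynomial are never poles of
$f_\pm^s$.

For $(4,5)$, the number $-\frac{11}{20}$ is a pole for generic $f$. It is not a
pole for $y^4+x^5$. Indeed, by weighted homogeneity, the non-integral poles of that
germ have the form $-(4a+5b)/20$ with integers $a,b\ge1$.
\end{ejm}

\begin{remark}
Let $\alpha\notin\bz$, and let $d$ be the larger of the orders of $f_+^s$ and
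$f_-^s$ at $-\alpha$. The exponent $-\alpha$ occurs in the expansion of
$\int e^{\ii\tau f}\varphi\,dx\,dy$ as $\tau\to\infty$, for some $\varphi$, exactly
when $d\geq1$. The highest power of $\log\tau$ is then $d-1$. This follows from
\cite[Chapter~7]{AGV}, since for real $\varphi$ the two Laurent coefficients are
real and enter with the factors $e^{\pm\pi\ii\alpha/2}$. So Theorem~\ref{thm:main}
gives all non-integral exponents for a generic phase in any equisingularity class.
\end{remark}

\appendix
\section{Technical proofs}\label{sec:app}

\begin{proof}[Proof of Proposition~\ref{prop:polar}]
Use a partition of unity and put $z=s+\alpha$. Near a real point of $D$,
\[
|F|^s|\Omega|=|u|^{N_iz+\varepsilon_i-1}|v|^{N_jz+\varepsilon_j-1}\,G(u,v,z)\,du\,dv.
\]
Here $G$ is smooth, entire in $z$ and positive for $z=0$. At a smooth point of $D$
we take $(N_j,\varepsilon_j)=(0,1)$. The function $\chi$ is constant on each
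quadrant.

The distribution $u_\pm^{Nz+\varepsilon-1}$ is holomorphic at $z=0$ if
$\varepsilon\notin\bz_{\le0}$, and its value there is the finite part. If
$\varepsilon=-k$ with $k\in\bz_{\ge0}$, it has a simple pole with residue
\[
\psi\longmapsto\frac{(\pm1)^k}{N\,k!}\,\psi^{(k)}(0).
\]
Together with \eqref{eq:sigma}, this gives (4). Double poles arise only at resonant
nodes. There the leading coefficient is a derivative of $hG$ at the node, times a
constant and the number
\[
\kappa:=\sum_{\epsilon,\epsilon'=\pm1}
\epsilon^{\varepsilon_i}(\epsilon')^{\varepsilon_j}\chi_{\epsilon\epsilon'},
\]
where $\chi_{\epsilon\epsilon'}$ are the values of $\chi$ on the quadrants. The jump
$\delta_{i,p}$ is $\kappa$ times a non-zero section. This gives (1).

Now let $h$ be a section of $\cJ$. It is divisible by $u^{-\varepsilon_i}$ for
$i\in I$, so only its leading term along $D_i$ contributes to the residue in $u$.
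This gives the formula in (3) away from the resonant nodes. At a resonant node,
write $h=u^{-\varepsilon_i}v^{-\varepsilon_j}h'$. The integrand becomes
\[
\Bigl(\frac\kappa4+\kappa_1\operatorname{sgn}u+\kappa_2\operatorname{sgn}v
+\kappa_3\operatorname{sgn}(uv)\Bigr)|u|^{N_iz-1}|v|^{N_jz-1}h'G,
\]
for some constants $\kappa_1,\kappa_2,\kappa_3$. The distribution $|u|^{Nz-1}$ has
residue $2/N$ times the Dirac mass. The distribution
$\operatorname{sgn}(u)|u|^{Nz-1}$ is holomorphic at $z=0$, where it is the
principal value of $1/u$. So the coefficient of $z^{-2}$ is
$\kappa\,h'(p)G(p,0)/(N_iN_j)$, which is (2).

If $\kappa=0$, the terms in $\kappa_2$ and $\kappa_1$ give the principal values on
$D_i$ and $D_j$ in (3). If instead $\theta_j(h)=0$, then $v$ divides $h'$. Only the
pole in $u$ remains, and it gives a convergent integral on $D_i$. The case
$\theta_i(h)=0$ is symmetric.
\end{proof}

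\begin{proof}[Proof of Lemma~\ref{lem:curve}]
Let $Q=\Gamma\cap D_i$, so that $D_i\setminus Q$ is affine. Extend $\bl_i^\vee$ to
a line bundle on $D_i$ with a logarithmic connection whose sections vanish to high
order at all nodes. Its logarithmic de Rham complex is exact at the nodes. So it
computes $H_c^*(D_i^\circ,\bl_i^\vee)$, see \cite{De,EV}. Let $A^0$ and $A^1$ be
the global sections of this complex with poles on $Q$. We have an exact sequence
\[
0\to H^1_c(D_i^\circ,\bl_i^\vee)\to A^1/dA^0\xrightarrow{\ \res\ }
\bigoplus_{q\in Q}(\bl_i^\vee)_q\to H^2_c(D_i^\circ,\bl_i^\vee).
\]
The last space is dual to the space of global sections of $\bl_i$.

(1) The condition \eqref{eq:flow} is necessary by the residue theorem. Conversely,
take a form with the prescribed behaviour and residues at the nodes, and with
arbitrary poles on $Q$. By \eqref{eq:flow} and the residue theorem, its residues on
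$Q$ map to zero in $H^2_c$. Subtracting an element of $A^1$ with the same residues
gives the required allowed form.

(2) The section $\sigma_i$ defines a Borel--Moore $1$-cycle on $D_i^\circ$ with
coefficients in $\bl_i$. Consider the exact sequence
\[
H_2^{BM}\bigl(D_i^\circ\setminus D_i(\br),\bl_i\bigr)\to
H_1^{BM}\bigl(D_i^\circ(\br),\bl_i\bigr)\to H_1^{BM}(D_i^\circ,\bl_i).
\]
The first space consists of pairs of sections over the two hemispheres. So the
class of $\sigma_i$ in the last space is zero exactly when $D_i$ is inactive. If
$D_i$ is active, duality gives an element of $H^1_c(D_i^\circ,\bl_i^\vee)$ which
pairs non-trivially with $\sigma_i$. Represent it by $\theta\in A^1$ with zero
residues on $Q$. Since $\sigma_i$ avoids $Q$, the pairing is the convergent
integral $\int_{D_i(\br)}\langle\theta,\sigma_i\rangle$.
\end{proof}

\end{document}
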